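\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of a resonant KAM theorem]{Resonant equilibria in quasi-periodic media: a short proof of the KAM theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the a-posteriori KAM theorem of de la Llave, Su and Zhang for resonant equilibria of quasi-periodic Frenkel--Kontorova models.

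After one change of unknown and one recombination of the equations, the linearized problem can be solved exactly at every point near the initial guess. One formula covers the hyperbolic and the parabolic cases, and its denominator is bounded below by positivity. Existence and analytic dependence on parameters then follow from the plain Newton method, with no auxiliary quantities to control along the iteration.

The uniqueness assertion of the original statement omits a scalar normalization and fails without it. We prove it under a condition which is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the KAM theorem of de la Llave, Su and Zhang \cite[Theorem 1]{LSZ} for the functional equations
\begin{align}
\sE[v,\sigma,\lambda]&\equiv v_++v_--2v+W_v+\sigma v+\lambda=0,\label{eq:E}\\
\sF[v,\sigma,c]&\equiv(-c+2-W'_v-\sigma)\,c_+-1=0.\label{eq:F}
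\end{align}
The data are an analytic function $W:\TT^d\to\RR$ with $d\ge2$, vectors $\Omega\in\RR^{d-1}$ and $\beta\in\RR^d$, and a phase $\eta\in\TT$. The unknowns are two functions $v,c$ of $\psi\in\TT^{d-1}$ and two numbers $\sigma,\lambda$. We write
\[
v_\pm(\psi)=v(\psi\pm\Omega),\qquad W_v(\psi)=W((\psi,\eta)+\beta v(\psi)),
\]
and define $W'_v$, $W''_v$ in the same way from $\partial_\beta W$, $\partial_\beta^2W$, where $\partial_\beta=\beta\cdot\nabla$.

The \emph{equilibrium equation} \eqref{eq:E} describes a Frenkel--Kontorova chain whose frequency resonates with those of a quasi-periodic substratum; see \cite{LSZ16}. The \emph{factorization equation} \eqref{eq:F} says that the linearization of \eqref{eq:E} is a product of two first order difference operators. The counterterm $\sigma v$ is there to make this possible. According to the theorem, every sufficiently accurate non-degenerate approximate solution of the pair lies close to a true one.

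\subsection{The method}
The proof rests on three observations.

\subsubsection{The choice of unknown}
We write $c=\mu u_-/u$, keep the number $\mu>0$ fixed, and solve for $u$. In \cite{LSZ} the coefficients of three first order equations are reduced to constants anew at each step, and the changes in the reducing functions have to be followed through the iteration. Here the reduction is made once, before the iteration starts.

\subsubsection{The choice of equations}
We replace $(\sE,\sF)$ by $(\sE-v\sR,\sR)$, where $\sR=-\sF/c_+$. The linearization of $\sE$ factorizes only up to multiplication by $\sR$, and differentiating $-v\sR$ cancels precisely this term. So the derivative of the new map has an exact inverse at every point, whether or not that point is a solution. The error after a Newton step is just a Taylor remainder.

\subsubsection{Positivity}
Both linearized equations are instances of one second order equation. We solve it by a formula whose denominators, at the initial guess, are averages of positive functions. The estimates are therefore uniform in $\mu$, including across $\mu=1$. This replaces the three cases of \cite[Lemma 2]{LSZ} and the four cases of \cite[Algorithm 1]{LSZ}.

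\medskip
The only small divisor estimate needed is the termwise bound on a Fourier series. We do not use R\"ussmann's sharp estimates, interpolation inequalities or perturbative expansions, all of which enter the proof in \cite{LSZ}. Nor do we quote any KAM or implicit function theorem.

\subsection{Comparison with earlier work}
The counterterm, the factorization equation and the idea of correcting both equations simultaneously are due to \cite{LSZ}. So is the elimination of the correction to $\sigma$ through a scalar affine equation. Our comments and numbering refer to the arXiv version of that paper. We know of no other proof of its theorem; the later developments \cite{ALSWY,HY} concern non-resonant frequencies.

The tools we add have their own history. Writing a coefficient as a constant times a coboundary is a device of \cite{Herman}, also used in \cite{LSZ}. Putting a second order operator in divergence form by means of a positive solution is classical, and appears in KAM theory in \cite{Kozlov,LM,SL}. Holding the normal exponents fixed with counterterms goes back to \cite{Moser}. Plotnikov and Kuznetsov \cite{PK} use a modified problem of this kind for weakly hyperbolic tori of Hamiltonian systems. Treating averages separately, so as to get estimates uniform in a multiplier near $1$, is done in \cite{CCL}. Recasting a KAM problem so that the derivative is exactly invertible is the principle behind Herman's normal form, as presented by F\'ejoz \cite{Fejoz}.

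\begin{Remark}
In several KAM problems the Newton method can be replaced by a fixed point argument based on paraproducts \cite{AS,TQL}. We keep the Newton method, which here takes a few lines and needs no further calculus.
\end{Remark}

\section{Preliminaries}

\subsection{Spaces of functions}
Let $D_r=\{\psi\in\CC^{d-1}/\ZZ^{d-1}:|\mathrm{Im}\,\psi_j|<r\}$. We denote by $\sA_r$ the complex Banach algebra of functions holomorphic in $D_r$ and continuous on its closure, with the supremum norm $\|\cdot\|_r$. The supremum over $\TT^{d-1}$ is written $\|\cdot\|_0$, and tuples carry the maximum of the norms of their components. A function is called real, or positive, if it is so on $\TT^{d-1}$. The average of $\phi$ over $\TT^{d-1}$ is $\av\phi$, and $T\phi=\phi_+$. With $|k|=\sum_j|k_j|$, the Fourier coefficients satisfy $|\phi_k|\le e^{-2\pi r|k|}\|\phi\|_r$.

\subsection{Diophantine condition}
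Throughout the paper, for some $\kappa,\tau>0$,
\begin{equation}\label{eq:dio}
|k\cdot\Omega-n|\ge\kappa|k|^{-\tau}\qquad\text{for all }k\in\ZZ^{d-1}\setminus\{0\},\ n\in\ZZ.
\end{equation}
We put $\nu=\tau+d-1$.

\subsection{Cohomology equations}
For $t>0$ define
\[
G_t\phi=\sum_{k\ne0}\frac{\phi_k\,e^{2\pi ik\cdot\psi}}{t-e^{2\pi ik\cdot\Omega}},\qquad
P_t\phi=\av\phi+(t-1)G_t\phi,
\]
and define $G_t^*$ like $G_t$, with $-\Omega$ in place of $\Omega$. Comparing Fourier coefficients, we have
\begin{equation}\label{eq:G}
\begin{gathered}
(t-T)G_t\phi=(t-T^{-1})G_t^*\phi=\phi-\av\phi,\\
\av{\chi\,G_t^*\phi}=\av{\phi\,G_t\chi},\qquad (t-T)P_t\phi=(t-1)\phi.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:first}
Let $t>0$ and $\phi,\chi\in\sA_r$.
\begin{itemize}
\item[(i)] For $0<\delta\le r$, both $\|G_t\phi\|_{r-\delta}$ and $\|G_t^*\phi\|_{r-\delta}$ are bounded by
\[
C(d,\tau)\,\kappa^{-1}t^{-1/2}\delta^{-\nu}\|\phi\|_r.
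\]
\item[(ii)] If $\chi$ is real, then $P_t\chi\ge\min\chi$ on $\TT^{d-1}$.
\item[(iii)] Let $\av\chi\ne0$, and put $\ell_0=-\av\phi/\av\chi$ and $p_0=G_t(\phi+\ell_0\chi)$. The solutions $(p,\ell)\in C(\TT^{d-1})\times\CC$ of $(t-T)p=\phi+\ell\chi$ are exactly
\[
(p,\ell)=(p_0,\ell_0)+x\,(P_t\chi,\,t-1),\qquad x\in\CC.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $|t-e^{i\theta}|^2=(t-1)^2+t|1-e^{i\theta}|^2$, the divisors have modulus at least $4\sqrt t\,\kappa|k|^{-\tau}$. Moreover $\sum_{k\ne0}|k|^\tau e^{-2\pi\delta|k|}\le C(d,\tau)\delta^{-\nu}$.

(ii) Let $q=P_t\chi$. If $t=1$, then $q=\av\chi$. Otherwise the identity $tq-q_+=(t-1)\chi$ expresses one of $q,q_+$ as a proper convex combination of the other and $\chi$. Take minima and use $\min q_+=\min q$.

(iii) These pairs are solutions by \eqref{eq:G}. As $\av{P_t\chi}=\av\chi\ne0$, any solution differs from one of them by a pair with $(t-T)p=\ell\chi$ and $\av p=0$. Averaging gives $\ell=0$, and then all Fourier coefficients of $p$ vanish.
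\end{proof}

\section{The KAM theorem}

\subsection{Statement of the main result}
Let $W$ be holomorphic in a domain $\sD\subset\CC^d/\ZZ^d$ and real at real points, and fix $\eta\in\TT$.

\begin{theorem}\label{thm:main}
Let $0<s<\rho/2$ and $M,\xi>0$. There are $m>0$, depending only on $d,\tau,\kappa,M,s$, and $\epsilon^*,C>0$, depending in addition on $\xi$ and $|\beta|_1$, with the following properties. Let $(v^0,c^0,\sigma^0,\lambda^0)\in\sA_\rho^2\times\RR^2$ be real, and assume:
\begin{itemize}
\item[(H1)] $\|\sE[v^0,\sigma^0,\lambda^0]\|_\rho\le\epsilon$ and $\|\sF[v^0,\sigma^0,c^0]\|_\rho\le\epsilon$, where $\epsilon\le\epsilon^*$.
\item[(H2)] $\Omega$ satisfies \eqref{eq:dio}.
\item[(H3)] $c^0$ has a real logarithm in $\sA_\rho$, and
\[
\|\log c^0\|_\rho\le M,\qquad \sup_{\sD}|\partial_\beta^2W|\le M,\qquad \|v^0\|_\rho\le m.
\]
\item[(H4)] $\sD$ contains the open $2\xi$-neighborhood of $\{(\psi,\eta)+\beta v^0(\psi):\psi\in\overline{D_\rho}\}$.
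\end{itemize}
Then the following statements hold.

\smallskip
\noindent{\rm(a) Existence.} Equations \eqref{eq:E}, \eqref{eq:F} have a real solution $(v^*,c^*,\sigma^*,\lambda^*)$ in $\sA_{\rho-s}^2\times\RR^2$, with $c^*$ positive, $\av{v^*}=\av{v^0}$, $\av{\log c^*}=\av{\log c^0}$ and
\begin{equation}\label{eq:distance}
\|v^*-v^0\|_{\rho-s},\ \ \|c^*-c^0\|_{\rho-s},\ \ |\sigma^*-\sigma^0|,\ \ |\lambda^*-\lambda^0|\ \le\ C\epsilon.
\end{equation}

\noindent{\rm(b) Local uniqueness.} Let $(v_j,c_j,\sigma_j,\lambda_j)$, $j=1,2$, be real solutions of \eqref{eq:E}, \eqref{eq:F} which satisfy {\rm(H3)} and {\rm(H4)}, with $\av{v_1}=\av{v_2}$ and $\|v_2-v_1\|_\rho\le\epsilon^*$. They coincide if and only if
\begin{equation}\label{eq:meet}
c_1(\psi_0)=c_2(\psi_0)\quad\text{for some }\psi_0\in\TT^{d-1}.
\end{equation}
In particular, they coincide if $\av{c_1}=\av{c_2}$, or if $\av{\log c_1}=\av{\log c_2}$.

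\smallskip
\noindent{\rm(c) Analyticity.} The solution in {\rm(a)} extends to a family of solutions in $\sA_{\rho-s}^2\times\CC^2$ which depends holomorphically on the phase in a complex neighborhood of $\eta$. For real phases these solutions are real and have the averages given in {\rm(a)}.
\end{theorem}

\subsection{Relation with the original statement}

\begin{Remark}[Hypotheses and estimates]
The hypotheses of \cite[Theorem 1]{LSZ} imply ours. The resonant frequency vector and the unimodular matrix in that statement enter only through $\Omega$ and $\beta$. Its condition $\|c^0-1\|_\rho<M_1<1$ gives $\|\log c^0\|_\rho\le-\log(1-M_1)$. Its $C^2$ bound $M_3$ on $W$ serves there, as here, to bound $\partial_\beta^2W$; if derivatives are measured along the coordinate axes, $M$ picks up a factor $|\beta|_1^2$. The number $\xi$ is fixed there in terms of the other constants. The restrictions on $\sigma^0$ and on $M_1+M_2+M_3$ are not needed.

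In \cite{LSZ} one assumes $\epsilon\le\epsilon^*\delta^{4\tau}$ and obtains, on $D_{\rho-s-\delta}$, the bounds $C\delta^{-4\tau}\epsilon$ for the functions and $C\delta^{-2\tau}\epsilon$ for the numbers. For $\delta\le1$ all of this follows from \eqref{eq:distance}, and any other upper bound on $\delta$ only changes the constants. Some upper bound is implicit in \cite{LSZ}: for $W=0$, the guess $(0,1,0,\epsilon)$ needs a correction of order $\epsilon$ however large $\rho$ is.

Finally, the threshold $\|v_2-v_1\|_{3\rho/2}<\epsilon^*\rho$ of \cite{LSZ} implies the one in (b) after a change of $\epsilon^*$. Indeed, if $\av w=0$ then
\[
\|w\|_\rho\le\sum_{k\ne0}e^{-\pi\rho|k|}\,\|w\|_{3\rho/2}\le C(d,s)\,\rho^{-1}\|w\|_{3\rho/2}.
\]
\end{Remark}

\begin{Remark}[The normalization of $c$]
Uniqueness is stated in \cite{LSZ} with the sole normalization $\av{v_1}=\av{v_2}=0$. In that form it is false. For $W=0$ and every $\mu$ near $1$,
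\[
(v,c,\sigma,\lambda)=(0,\ \mu,\ 2-\mu-\mu^{-1},\ 0)
\]
is a solution satisfying all the hypotheses. The values $\mu$ and $\mu^{-1}$ even give the same $v,\sigma,\lambda$. The proof in \cite{LSZ} assumes, as we do, that both solutions are non-degenerate. It also tacitly takes $\av{c_1}=\av{c_2}$, since its cohomology equations are solved with zero average. Part (b) includes that case.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the proof}
We rewrite the problem as $\Phi(z)=0$ in Section \ref{sec:setup} and invert $D\Phi(z)$ in Section \ref{sec:linear}. Parts (a), (b) and (c) then follow in that order.

The letter $C_0$ denotes constants which depend only on $d,\tau,\kappa,M,s$. The number $m\le1$ will be subject to two conditions of the form $C_0m\le1/2$. Once it is fixed, $C$ denotes constants which may also depend on $\xi$ and $|\beta|_1$. We use the widths
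\[
r_n=\rho-s+2^{-n-1}s,\qquad n\ge0,
\]
which decrease from $r_0=\rho-s/2$ to $\rho-s>s$.

\subsection{Reformulation of the equations}\label{sec:setup}
Put
\begin{equation}\label{eq:u0}
\mu=e^{\av{\log c^0}},\qquad h=-G_1^*\log c^0,\qquad u^0=e^h/\av{e^h}.
\end{equation}
Then $e^{-M}\le\mu\le e^M$, the function $u^0$ is positive with $\av{u^0}=1$, and $c^0=\mu u^0_-/u^0$ by \eqref{eq:G}. By Lemma \ref{lem:first}(i), there is a constant $K\ge1$ of type $C_0$ such that
\[
K^{-1}\le|u^0|\le K\quad\text{on }D_{r_0}.
\]

From now on $\mu$ is fixed. The unknown is $z=(v,u,\sigma,\lambda)$, the initial guess is $z^0=(v^0,u^0,\sigma^0,\lambda^0)$, and $c$ stands for $\mu u_-/u$. Define
\[
\sR=-\sF/c_+=c+1/c_+-2+W'_v+\sigma,\qquad \Phi(z)=(\sE-v\sR,\ \sR).
\]
The zeros of $\Phi$ solve \eqref{eq:E} and \eqref{eq:F}, and $\|\Phi(z^0)\|_{r_0}\le C_0\epsilon$.

To compute the derivative, set
\[
\sL_tw=t\,w_-+t^{-1}w_+-(c+1/c_+)\,w,
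\]
and note that $c+1/c_+=(\mu u_-+\mu^{-1}u_+)/u$. For $\hat z=(\hat v,\hat u,\hat\sigma,\hat\lambda)$ we find
\begin{equation}\label{eq:derivative}
D\sE\,\hat z=(\sL_1+\sR)\hat v+v\hat\sigma+\hat\lambda,\qquad
D\sR\,\hat z=u^{-1}\sL_\mu\hat u+W''_v\hat v+\hat\sigma.
\end{equation}
The term $\sR\hat v$ cancels in the derivative of the first component of $\Phi$:
\begin{equation}\label{eq:cancel}
D(\sE-v\sR)\,\hat z=\sL_1\hat v+v\hat\sigma+\hat\lambda-v\,D\sR\,\hat z.
\end{equation}
Hence the equation $D\Phi(z)\hat z=(g_1,g_2)$ is equivalent to
\begin{align}
\sL_1\hat v+\hat\lambda&=g_1+vg_2-\hat\sigma v,\label{eq:lin1}\\
\sL_\mu\hat u+\hat\sigma u&=u\,(g_2-W''_v\hat v).\label{eq:lin2}
\end{align}

\subsection{Solving the linearized equations}\label{sec:linear}
One lemma inverts both left hand sides.

\begin{lemma}\label{lem:second}
There is $b_0\in(0,1/(2K)]$, depending only on $d,\tau,\kappa,M,s$, with the following property. Let $s/2\le r\le r_0$, and let $u\in\sA_r$ satisfy $\av u=1$ and $\|u-u^0\|_r\le b_0$. Let $(t,\chi)$ be $(1,1)$ or $(\mu,u)$. Then for every $g\in\sA_r$ the problem
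\[
\sL_tw+\ell\chi=g,\qquad\av w=0
\]
has exactly one solution $(w,\ell)\in C(\TT^{d-1})\times\CC$. The function $w$ is holomorphic in $D_r$, and
\[
|\ell|+\delta^{2\nu}\|w\|_{r-\delta}\le C_0\|g\|_r\qquad\text{for }0<\delta\le s/2.
\]
\end{lemma}

\begin{proof}
Put $w=uy$, $a=uu_-/\mu$, $t_1=\mu t$ and $t_2=\mu/t$. Then
\[
-u\,\sL_t(uy)=uu_-(\mu y-ty_-)+uu_+(\mu^{-1}y-t^{-1}y_+)
=(t_1-T)\big[a\,(t_2-T^{-1})y\big].
\]
So the problem is equivalent to the system
\begin{equation}\label{eq:system}
(t_1-T)p=-ug+\ell\,u\chi,\qquad (t_2-T^{-1})y=p/a,\qquad\av{uy}=0.
\end{equation}

Let $q_1=P_{t_1}(u\chi)$ and $q_2=P_{t_2}u$. We shall divide by the two numbers $\av{u\chi}$ and $\av{q_1q_2/a}$. When $u=u^0$, Lemma \ref{lem:first}(ii) gives $q_1\ge K^{-2}$ and $q_2\ge K^{-1}$, so that
\[
\av{u\chi}\ge K^{-2},\qquad\av{q_1q_2/a}\ge e^{-M}K^{-5}.
\]
By Lemma \ref{lem:first}(i), replacing $u^0$ by $u$ changes these numbers by at most $C_0\|u-u^0\|_{s/2}$. We choose $b_0$ so that their moduli stay above half the displayed bounds.

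By Lemma \ref{lem:first}(iii), the solutions of the first equation in \eqref{eq:system} are
\[
(p,\ell)=(p_0,\ell_0)+x\,(q_1,t_1-1),\qquad
\ell_0=\frac{\av{ug}}{\av{u\chi}},\quad p_0=G_{t_1}(\ell_0u\chi-ug).
\]
The nonzero Fourier modes of the second equation, together with the third equation, force
\[
y=G_{t_2}^*(p/a)-\av{u\,G_{t_2}^*(p/a)}.
\]
For this $y$, \eqref{eq:G} gives $(t_2-T^{-1})y=p/a-\av{pq_2/a}$. Therefore \eqref{eq:system} holds if and only if
\[
x=-\av{p_0q_2/a}\big/\av{q_1q_2/a}.
\]
This proves existence and uniqueness.

The averages involve only values on the real torus, so Lemma \ref{lem:first}(i) with loss $s/2$ gives $|x|+|\ell|\le C_0\|g\|_r$. Two more applications, each with loss $\delta/2$, give $\|p\|_{r-\delta/2}\le C_0\delta^{-\nu}\|g\|_r$ and $\|y\|_{r-\delta}\le C_0\delta^{-2\nu}\|g\|_r$.
\end{proof}

Let $2b=\min\{m,\,b_0,\,\xi/(1+|\beta|_1)\}$. For $\rho-s\le r\le r_0$ define
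\[
\sB_r=\{z\in\sA_r^2\times\CC^2:\ \av v=\av{v^0},\ \av u=1,\ \|z-z^0\|_r<b\}.
\]
On the ball of radius $2b$ about $z^0$ we have $|u|\ge1/(2K)$, and the argument of $W$ moves by less than $\xi$. Thus $\Phi$ is a holomorphic map from that ball to $\sA_r^2$, and $\|D\Phi\|\le C_0$ there by \eqref{eq:derivative} and \eqref{eq:cancel}. Cauchy's inequality bounds $D^2\Phi$ on the convex set $\sB_r$, and so
\begin{equation}\label{eq:taylor}
\|\Phi(z')-\Phi(z)-D\Phi(z)(z'-z)\|_r\le C\|z'-z\|_r^2,\qquad z,z'\in\sB_r.
\end{equation}

\begin{prop}\label{prop:inverse}
Let $m$ be small enough, $z\in\sB_r$ and $g\in\sA_r^2$. Then $D\Phi(z)\hat z=g$ has exactly one solution with $\av{\hat v}=\av{\hat u}=0$, and
\[
\|\hat z\|_{r-\delta}\le C_0\,\delta^{-4\nu}\|g\|_r\qquad\text{for }0<\delta\le s/2.
\]
\end{prop}

\begin{proof}
Replace $\hat\sigma$ on the right of \eqref{eq:lin1} by a free number $\theta$. Lemma \ref{lem:second} then determines $(\hat v,\hat\lambda)$ from \eqref{eq:lin1}, and next $(\hat u,\hat\sigma)$ from \eqref{eq:lin2}. The result is linear in $(g,\theta)$. Using the lemma with widths $s$ and $s/2$, we get
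\[
|\hat\sigma|\le C_0\big(\|g\|_s+\|\hat v\|_{s/2}\big)\le C_0\big(\|g\|_s+m|\theta|\big),
\]
because $\|v\|_s\le2m$. Require $C_0m\le1/2$. The affine map $\theta\mapsto\hat\sigma$ then has slope of modulus at most $1/2$. So exactly one $\theta$ satisfies $\hat\sigma=\theta$, and $|\theta|\le2C_0\|g\|_s$. With this value, apply Lemma \ref{lem:second} to \eqref{eq:lin1} and then to \eqref{eq:lin2}, each time with loss $\delta/2$.
\end{proof}

We denote this solution by $D\Phi(z)^{-1}g$. By uniqueness, it is real when $z$ and $g$ are real.

\subsection{Proof of convergence}\label{sec:convergence}
We use the following fact about numbers $e_n\ge0$ and $N\ge2$:
\begin{equation}\label{eq:recursion}
e_{n+1}\le N^{n+1}e_n^2\ \text{ and }\ e_0\le N^{-2}\quad\Longrightarrow\quad e_n\le N^{-n}e_0.
\end{equation}
Indeed, the bound on $e_n$ gives $e_{n+1}\le N^{1-n}e_0^2\le N^{-n-1}e_0$.

Consider the Newton sequence
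\[
z^{n+1}=z^n-D\Phi(z^n)^{-1}\Phi(z^n),\qquad e_n=\|z^{n+1}-z^n\|_{r_{n+1}}.
\]
Proposition \ref{prop:inverse} gives $e_0\le C_0\epsilon$. If $z^n$ and $z^{n+1}$ lie in $\sB_{r_{n+1}}$, then $\|\Phi(z^{n+1})\|_{r_{n+1}}\le Ce_n^2$ by \eqref{eq:taylor}. Hence $z^{n+2}$ is defined, and
\[
e_{n+1}\le C\,(2^{-n-3}s)^{-4\nu}e_n^2\le N^{n+1}e_n^2
\]
for a constant $N\ge2$ of type $C$. Choose $\epsilon^*$ so that $e_0\le N^{-2}$ and $2e_0<b$ whenever $\epsilon\le2\epsilon^*$; the spare factor $2$ is for Section \ref{sec:analytic}. By induction, as in \eqref{eq:recursion}, all the $z^n$ are defined and satisfy
\[
e_n\le N^{-n}e_0,\qquad\|z^{n+1}-z^0\|_{r_{n+1}}\le2e_0<b.
\]
They converge in $\|\cdot\|_{\rho-s}$ to a real point $z^*\in\sB_{\rho-s}$ with $\Phi(z^*)=0$ and $\|z^*-z^0\|_{\rho-s}\le2C_0\epsilon$. The function $u^*$ is positive, and $|u^*|\ge1/(2K)$ on $D_{\rho-s}$. Therefore $c^*=\mu u^*_-/u^*$ is positive, has $\av{\log c^*}=\log\mu$, and satisfies \eqref{eq:distance}. This proves (a).

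\subsection{Proof of local uniqueness}
Condition \eqref{eq:meet} is clearly necessary. It follows from either equality of averages in (b) by the intermediate value theorem. Assume now that it holds.

Write $c_j=\mu_j(u_j)_-/u_j$ as in \eqref{eq:u0}, and put $w=v_2-v_1$, $\hat\sigma=\sigma_2-\sigma_1$ and $\hat\lambda=\lambda_2-\lambda_1$. We take $|\beta|_1\epsilon^*\le\xi$, so that the segment joining the two arguments of $W$ lies in $\sD$.

First subtract the two equations $\sR=0$. For $p=(u_1u_2)_-\,(1/c_2-1/c_1)$ we obtain
\[
(\mu_1\mu_2-T)p=u_1u_2\big[c_1-c_2+(1/c_1-1/c_2)_+\big]
=u_1u_2\,(W'_{v_2}-W'_{v_1})+\hat\sigma\,u_1u_2.
\]
By Lemma \ref{lem:first}, $(p,\hat\sigma)=(p_0,\ell_0)+x\,(q,\mu_1\mu_2-1)$, where $\|p_0\|_0+|\ell_0|\le C_0\|w\|_{s/2}$ and $K^{-2}\le q\le C_0$. Since $p(\psi_0)=0$, also $|x|\le C_0\|w\|_{s/2}$. Thus
\begin{equation}\label{eq:unique1}
|\hat\sigma|+\|p\|_0\le C_0\|w\|_{s/2}.
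\end{equation}

Next subtract the two equations $\sE=0$. The operator $\sL_1$ formed with $c_1$ equals $T+T^{-1}-2+W'_{v_1}+\sigma_1$, so
\[
\sL_1w+\hat\lambda=-\hat\sigma v_2-(W_{v_2}-W_{v_1}-W'_{v_1}w),\qquad\av w=0.
\]
Lemma \ref{lem:second}, with $u=u^0=u_1$, gives
\begin{equation}\label{eq:unique2}
|\hat\lambda|+\delta^{2\nu}\|w\|_{r-\delta}\le C_0\big(m|\hat\sigma|+\|w\|_r^2\big)
\end{equation}
for $s\le r\le r_0$ and $0<\delta\le s/2$. Inserting the case $r=s$, $\delta=s/2$ in \eqref{eq:unique1}, we get $|\hat\sigma|\le C_0(m|\hat\sigma|+\|w\|_s^2)$. Our second condition $C_0m\le1/2$ turns this into $|\hat\sigma|\le2C_0\|w\|_s^2$.

Now \eqref{eq:unique2} shows that $e_n=\|w\|_{r_n}$ satisfies $e_{n+1}\le N^{n+1}e_n^2$ for a constant $N\ge2$. If $\epsilon^*\le N^{-2}$, then $e_n\to0$ by \eqref{eq:recursion}, and so $w=0$. Finally \eqref{eq:unique1} and \eqref{eq:unique2} give $\hat\sigma=0$, $c_1=c_2$ and $\hat\lambda=0$. This proves (b).

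\subsection{Proof of analyticity}\label{sec:analytic}
Keep $z^0$ and $\mu$, and replace $\eta$ by a complex $\eta'$ with $|\eta'-\eta|<\xi$. The argument of $W$ stays in $\sD$ on the ball of radius $2b$. If $\eta'$ is close enough to $\eta$, the errors in (H1) are at most $2\epsilon^*$. The estimates of Sections \ref{sec:linear} and \ref{sec:convergence} used the positivity of $u^0$ and $\mu$, but not the reality of $\eta$. So they hold uniformly in $\eta'$.

Each Newton step consists of bounded linear operators, products, divisions by quantities bounded away from zero, and compositions with $W$ and its derivatives. Hence every $z^n$ is holomorphic in $\eta'$, and so is the uniform limit $z^*$. It lies in $\sB_{\rho-s}$ and is real for real $\eta'$. This proves (c) and completes the proof of Theorem \ref{thm:main}. \qed

\section{Consequences of Theorem \ref{thm:main} and its proof}
We close with the counterparts, in our normalization, of two consequences drawn in \cite[Section 5]{LSZ}. The possibility of carrying parameters through the iteration is also noted there.

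\subsection{Periodicity in the phase}
Suppose that initial guesses satisfying (H1)--(H4) are given for all $\eta\in\TT$. Suppose also that they are continuous in $\eta$, and that $\av{v^0}$ and $\av{\log c^0}$ do not depend on $\eta$. After decreasing $m$ and $\epsilon^*$, we can apply (b), with $(\rho,s,M,\xi)$ replaced by $(\rho-s,s/2,M+1,\xi/2)$, to the solutions produced in (a) and (c). It shows that the branch through $\eta$ given by (c) agrees with the solution given by (a) at every nearby real phase. These solutions therefore form one analytic function of $\eta\in\TT$.

\subsection{Convergence of the Lindstedt series}
Let $W$ depend holomorphically on a parameter $\zeta$ near $0$, with the bound in (H3) uniform in $\zeta$. Take an exact solution at $\zeta=0$ which satisfies (H2)--(H4). The argument of Section \ref{sec:analytic} continues it holomorphically in $\zeta$.

Consider a formal power series solution starting at the same point, with analytic coefficients and with $\av v$ and $\av{\log c}$ independent of $\zeta$. Applied order by order, \eqref{eq:u0} turns it into a formal zero of $\Phi$ with $\av u=1$. By Proposition \ref{prop:inverse}, each coefficient of such a zero is determined by the preceding ones. The series is therefore the Taylor series of the holomorphic solution, and it converges for small $\zeta$.

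\end{document}
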